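\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\East}{{\rm East}}

\begin{document}

\title[A short proof of cutoff for finitely many columns]
{Upper triangular matrix walk: A short proof of cutoff for finitely many columns}
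\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each column of the random walk on uni-upper triangular matrices over $\bbF_2$
evolves as an East process. Ganguly and Martinelli proved that any fixed number
of columns have cutoff at the same time as the longest of them, and that the
matrix walk has the same spectral gap as the East process. We deduce both
theorems from one elementary inequality: at every time, the worst-case total
variation distance of $k$ columns from equilibrium is at most $2^{k+1}$ times
that of the longest column. Its proof consists of two couplings and a union
bound. The argument also reduces the cutoff window to $O(\sqrt n)$ and, with
one further estimate, gives cutoff for $k=o(n)$ columns.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{upper triangular matrix walk} moves on the group of $n\times n$ upper
triangular matrices over $\bbF_2$ with unit diagonal. At rate one, each row
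other than the last tosses a fair coin, and on heads the row beneath it is added
to it. Stong \cite{Stong} found the order of the spectral gap, and Peres and Sly
\cite{PS} proved that the mixing time is of order $n$. Nestoridi and Sly
\cite{NS} later treated a version with entries in $\bbZ/m\bbZ$. The last two
papers describe the history of the subject.

A single column of the walk is an East process at density $1/2$. This
kinetically constrained spin system has a spectral gap bounded away from zero
\cite{AD}, and Ganguly, Lubetzky and Martinelli \cite{GLM} showed that it
exhibits cutoff with a window $O(\sqrt n)$. Since all the columns are driven by
the same coins, it is not clear from this when several columns mix jointly.
Ganguly and Martinelli \cite{GM} answered the question for a fixed number $k$ of
columns: cutoff occurs at the mixing time of the longest one, with a window
$O(k2^k\sqrt n\log^2 n)$. By a separate argument they showed that the spectral
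gap is also that of the longest column. We know of no other proof of their
cutoff theorem.

In this article we compare the total variation distance of $k$ columns directly
with that of one column. The comparison is proved from first principles, and it
(i) identifies the spectral gap, and (ii) transfers the cutoff theorem of
\cite{GLM}, with its window, from one column to $k$ columns. No result of
\cite{GM} is used. The ideas that we take from \cite{PS,NS,GLM} are identified
in Section \ref{sec:ideas}.

\section{Setup, motivations and main results}

\subsection{Setting and notation}
We write $[n]=\{1,\dots,n\}$, and $a\cdot b=\sum_j a_jb_j$ for
$a,b\in\bbF_2^k$. A \emph{clock} is a rate one Poisson process, whose points are
called \emph{rings}. Each ring carries a \emph{coin}, which is a uniform element
of $\bbF_2=\{0,1\}$. All clocks and coins are independent.

\subsubsection{The Markov chain}
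Fix a set of column indices $I=\{i_1<\dots<i_k\}\subset[n]$. The columns of a
uni-upper triangular matrix with indices in $I$ form an element of
\[
\cM_I=\bigl\{A\in\bbF_2^{n\times k}:\ A(i_j,j)=1\text{ and }A(x,j)=0
\text{ for all }j\in[k],\ x>i_j\bigr\}.
\]
The walk $M(t)$ on $\cM_I$, whose rows we denote by $R_1(t),\dots,R_n(t)$, is
defined as follows. Each row $x\in[n-1]$ has a clock, and at a ring with coin
$\xi$ we perform the update
\begin{equation}\label{eq:update}
R_x\longleftarrow R_x+\xi R_{x+1}.
\end{equation}
Each update is an involution of $\cM_I$, so the uniform measure $\pi_I$ is
reversible. The choice $I=[n]$ gives the full matrix walk. Rows with index larger
than $i_k$ are always zero and may be deleted, and if $i_k=1$ there is only one
state. We therefore assume throughout, at no loss of generality, that
\[
i_k=n\ge2 .
\]

\subsubsection{The East process}
The East process on $[L]$ at density $1/2$ has spins
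$\eta_1,\dots,\eta_L\in\{0,1\}$ and a frozen boundary spin $\eta_0=1$. Each site
$z\in[L]$ has a clock. A ring at $z$ is \emph{legal} if $\eta_{z-1}=1$ at that
moment. At a legal ring $\eta_z$ is replaced by the coin, and other rings have no
effect. This chain is irreducible and reversible for the uniform measure. (In
\cite{GLM} the names of the two spin values are exchanged.)

\subsection{Mixing time and the case of one column}
Let
\[
d_I(t)=\max_{A\in\cM_I}\bigl\|\bbP_A(M(t)\in\cdot)-\pi_I\bigr\|_{TV},
\qquad
\tmix(I,\eps)=\inf\{t:\ d_I(t)\le\eps\},
\]
and let $\trel(I)$ be the inverse of the spectral gap. The same quantities for
the East process on $[L]$ are denoted by $d^{\East}_L(t)$,
$\tmix^{\East}(L,\eps)$ and $\trel^{\East}(L)$. As in \cite{GM}, we start from
the one-column theorem, which also supplies the constant $v_*$.

\begin{theorem}[{\cite[Theorem 2]{GLM}}]\label{thm:GLM}
There is a constant $v_*>0$ such that, for each fixed $\eps\in(0,1)$,
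\[
\tmix^{\East}(L,\eps)=L/v_*+O_\eps(\sqrt L)\qquad\text{as }L\to\infty .
\]
\end{theorem}

\subsection{Main results}

\begin{maintheorem}\label{thm:compare}
For every $I=\{i_1<\dots<i_k=n\}$ and every $t\ge0$,
\[
d^{\East}_{n-1}(t)\ \le\ d_I(t)\ \le\ 2(2^k-1)\,d^{\East}_{n-1}(t).
\]
\end{maintheorem}

The two main theorems of \cite{GM} follow, the second in a sharper form.

\begin{maintheorem}\label{thm:cutoff}
Let $I=\{i_1<\dots<i_k=n\}$.
\begin{enumerate}
\item[(i)] $\trel(I)=\trel^{\East}(n-1)$.
\item[(ii)] For fixed $k$ and $\eps\in(0,1)$, uniformly in $i_1,\dots,i_{k-1}$,
\[
\tmix(I,\eps)=n/v_*+O_{k,\eps}(\sqrt n)\qquad\text{as }n\to\infty .
\]
\end{enumerate}
\end{maintheorem}

In particular $\tmix(I,\eps)\le n/v_*+k2^k\sqrt n\log^2n$ once $n$ is large
in terms of $k$ and $\eps$, which is the statement of \cite[Theorem 2]{GM}.

The method of \cite{GM} is limited, as its authors point out, to about
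$\frac12\log n$ columns. Ours allows many more. The next result is a supplement
and plays no part in the proofs of Theorems \ref{thm:compare} and
\ref{thm:cutoff}.

\begin{maintheorem}\label{thm:growing}
There is a universal constant $C$ such that, for every
$I=\{i_1<\dots<i_k=n\}$ and every $\eps\in(0,1)$,
\[
\tmix(I,\eps)\le n/v_*+C\bigl(\sqrt{nu}+u\bigr),
\qquad\text{where }u=k+\log(1/\eps).
\]
The walk on $\cM_I$ has cutoff at time $n/v_*$ whenever $k=o(n)$.
\end{maintheorem}

\begin{remark}
For $k=n$ this is the bound $O(n)$ of \cite{PS}. Our results do not decide
whether the full matrix walk has cutoff, a question raised in \cite{GM}.
\end{remark}

\section{Main ideas and organization of the article}\label{sec:ideas}

The proof in \cite{GM} adds one column at a time. It finds rows that often show
the pattern $(0,\dots,0,1)$, and uses them to randomize the new column on blocks
of length $\sqrt n$. This requires an adjoint process, Chernoff bounds for Markov
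chains, uniform spectral gap estimates and a concentration inequality for the
front of the East process.

None of these is needed if the matrix is revealed by rows, from the bottom up.
The increment of row $x$ is a combination, with fair coins as coefficients, of
the values that row $x+1$ took at the rings of row $x$. So row $x$ is uniform,
given the rows beneath it, as soon as those values span the available space. If
they do not span, some $b\ne0$ is orthogonal to all of them. This says precisely
that the column vector $M(\cdot)b$, which is an East process, has had no legal
ring at its $x^{th}$ entry. There are only $2^k-1$ choices of $b$, and an East
process that has had time to mix has most likely had a legal ring at every site.

Several ingredients come from earlier work. Peres and Sly \cite{PS} used a
spanning criterion for the last column, checked it by a union bound over linear
functionals, and noted that linear combinations of columns are East processes.
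Nestoridi and Sly \cite[Section 2]{NS} wrote the top row as a random sum of
values of the second row and studied it through linear combinations of columns.
Theirs is the argument closest to ours. A union bound over the $2^k-1$
combinations of $k$ columns also appears in the burn-in estimate of Pillai and
Smith \cite{PiS} for the transvection walk. The coupling in Lemma \ref{lem:east}
is the standard one used in \cite{GLM}, and splitting the mean of a spin
according to its first legal ring is also a known device (see e.g.\ \cite{ABF}).

What we add is a way to combine these ideas with no loss depending on $n$. The
inductions in \cite{PS,NS} sum an error term over all columns or all rows. Lemma
\ref{lem:span} charges only the probability that \emph{some} row fails. The
failures can then be grouped by $b$ instead of by row, and each group is
controlled by the total variation distance of the East process itself.

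Section \ref{sec:prelim} contains three short lemmas, from which Theorems
\ref{thm:compare} and \ref{thm:cutoff} are deduced in Section \ref{sec:proofs}.
Theorem \ref{thm:growing} is proved in the Appendix.

\section{Preliminary results}\label{sec:prelim}

Fix a time $t\ge0$ and an initial state $M(0)\in\cM_I$.

\subsection{Spanning and uniformity of the rows}
The free entries of row $x$ are those in the columns $j$ with $i_j>x$.
Accordingly, let
\[
V_x=\{b\in\bbF_2^k:\ b_j=0\text{ whenever }i_j\le x\}.
\]
Under $\pi_I$ the rows are independent, and row $x$ is uniform on the coset
$R_x(0)+V_x$. Row $n$ is constant. By the definition of $\cM_I$, row $x+1$ always
belongs to $V_x$.

For $x\in[n-1]$ let $T_x$ be the set of rings of row $x$ in $[0,t]$, and let
$\xi_{x,s}$ be the coin of the ring $s\in T_x$. Almost surely no two clocks ring
together, so \eqref{eq:update} gives
\begin{equation}\label{eq:row}
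R_x(t)=R_x(0)+\sum_{s\in T_x}\xi_{x,s}\,R_{x+1}(s).
\end{equation}
Let $\cS_x$ be the event that the vectors $R_{x+1}(s)$, $s\in T_x$, span $V_x$.

\begin{lemma}\label{lem:span}
$\displaystyle
\bigl\|\bbP(M(t)\in\cdot)-\pi_I\bigr\|_{TV}\le
\bbP\Bigl(\bigcup_{x=1}^{n-1}\cS_x^c\Bigr).$
\end{lemma}

\begin{proof}
Let $U$ have law $\pi_I$, independently of the clocks and coins, and call its
rows $U_x$. Define a matrix $\widetilde M$ with rows $\widetilde R_n=R_n(0)$
and, for $x<n$,
\[
\widetilde R_x=
\begin{cases}
R_x(t)&\text{on }\cS_x,\\
U_x&\text{on }\cS_x^c.
\end{cases}
\]
Since $\widetilde M=M(t)$ on $\bigcap_x\cS_x$, it is enough to show that
$\widetilde M$ has law $\pi_I$.

Let $\cG_x$ be the $\sigma$-algebra generated by all the ring times, the coins of
the rows $y>x$, and the vectors $U_y$ with $y>x$. The trajectory
$R_{x+1}(\cdot)$, the event $\cS_x$ and the rows $\widetilde R_y$ with $y>x$ are
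$\cG_x$-measurable. Given $\cG_x$, the coins of row $x$ are still independent and
fair, and $U_x$ is still uniform on $R_x(0)+V_x$.

Condition on $\cG_x$. If $\cS_x$ holds, the sum in \eqref{eq:row} is the image of
a uniform vector of coins under a linear map onto $V_x$, so it is uniform on
$V_x$. If $\cS_x$ fails, then $\widetilde R_x=U_x$. In both cases
$\widetilde R_x$ is uniform on $R_x(0)+V_x$. Thus each $\widetilde R_x$ is
uniform on its coset and independent of $(\widetilde R_y)_{y>x}$, as required.
\end{proof}

\subsection{Linear combinations of columns}
For $b\in\bbF_2^k\setminus\{0\}$ let $h(b)=\max\{i_j:\ b_j\neq0\}$.

\begin{lemma}[cf.\ \cite{PS}]\label{lem:comb}
Let $b\neq0$ and $h=h(b)$. The spins
\[
\eta^b_z(s)=R_{h-z}(s)\cdot b,\qquad 0\le z\le h-1,
\]
with the clock of row $h-z$ assigned to site $z\geq1$, have the joint law of an
East process on $[h-1]$ and its clocks.
\end{lemma}

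\begin{proof}
The definition of $\cM_I$ gives $\eta^b_0\equiv1$. By \eqref{eq:update}, a ring
of row $h-z$ with coin $\xi$ changes $\eta^b_z$ into $\eta^b_z+\xi\eta^b_{z-1}$.
If $\eta^b_{z-1}=0$, this has no effect. If $\eta^b_{z-1}=1$, the new value is a
fair bit, independent of the past and of all the ring times.
\end{proof}

\subsection{Legal rings in the East process}
Let $\zeta$ be the East process on $[L]$ started with all its $L$ spins equal to
zero, and let $\tau_z$ be the time of its first legal ring at $z$.

\begin{lemma}\label{lem:east}
Let $\eta$ be an East process on $[\ell]$, $\ell\le L$, with any initial state.
Then
\[
\bbP\bigl(\text{some site of $[\ell]$ has no legal ring for $\eta$ in }[0,t]\bigr)
\ \le\ \bbP(\tau_L>t)\ \le\ 2\,d^{\East}_L(t).
\]
\end{lemma}

\begin{proof}
Run $\eta$ and $\zeta$ with the same clocks and coins, set $\tau_0=0$, and
suppose that $\tau_L\le t$. For $z\geq1$ the spin $\zeta_z$ vanishes before time
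$\tau_z$, so $\tau_0<\tau_1<\dots<\tau_L$. We claim that $\eta_z=\zeta_z$ from
time $\tau_z$ on, for all $0\le z\le\ell$. This is clear for $z=0$. If it holds
for $z-1$, then after time $\tau_{z-1}$ the two processes have the same legal
rings at $z$. In particular the ring at time $\tau_z$ is legal for both. It gives
them the same spin at $z$, and later rings keep these spins equal. This proves
the claim, and shows that each $z\in[\ell]$ has a legal ring for $\eta$ at time
$\tau_z\le t$. The first inequality follows.

The set of legal rings at $L$ is independent of the coins at $L$. The spin
$\zeta_L(t)$ equals the coin of the last such ring in $[0,t]$, or $0$ if there is
none. Hence
\begin{equation}\label{eq:lastspin}
\bbP(\zeta_L(t)=1)=\tfrac12\,\bbP(\tau_L\le t).
\end{equation}
At equilibrium the last spin equals $1$ with probability $\frac12$, so
$d^{\East}_L(t)\ge\frac12\bbP(\tau_L>t)$.
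\end{proof}

\section{Proofs of Theorems \ref{thm:compare} and \ref{thm:cutoff}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
By Lemma \ref{lem:comb} with $b=(0,\dots,0,1)$, the last column of $M(\cdot)$ is
an East process on $[n-1]$, and its initial state can be chosen freely. Taking a
marginal cannot increase total variation distance. This gives the lower bound.

For the upper bound fix $M(0)$. For $b\ne0$, let $\cB_b$ be the event that some
site of $[h(b)-1]$ has no legal ring for $\eta^b$ in $[0,t]$. Suppose that
$\cS_x$ fails. Since $V_x$ is a coordinate subspace of $\bbF_2^k$, there is then a
nonzero $b\in V_x$ such that
\[
R_{x+1}(s)\cdot b=0\qquad\text{for all }s\in T_x .
\]
As $b\in V_x$, we have $h(b)>x$, so $z=h(b)-x$ is a site of $\eta^b$. The display
says that $\eta^b_{z-1}$ vanishes at every ring of site $z$ in $[0,t]$, so
$\cB_b$ occurs. Thus $\bigcup_x\cS_x^c\subset\bigcup_{b\ne0}\cB_b$. Lemmas
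\ref{lem:comb} and \ref{lem:east}, with $L=n-1$, give
$\bbP(\cB_b)\le\bbP(\tau_{n-1}>t)\le 2d^{\East}_{n-1}(t)$ for each $b\neq0$.
Since $M(0)$ was arbitrary, Lemma \ref{lem:span} yields
\begin{equation}\label{eq:key}
d_I(t)\ \le\ (2^k-1)\,\bbP(\tau_{n-1}>t)\ \le\ 2(2^k-1)\,d^{\East}_{n-1}(t),
\end{equation}
which is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
(i) Theorem \ref{thm:compare} shows that $d_I(t)\to0$, so the walk is
irreducible. For a finite irreducible reversible chain in continuous time, the
spectral gap equals $-\lim_{t\to\infty}t^{-1}\log d(t)$, where $d(t)$ is the
worst-case distance from equilibrium \cite[Chapters 12 and 20]{LPW}. By Theorem
\ref{thm:compare} this limit is the same for $d_I$ and $d^{\East}_{n-1}$.

(ii) Theorem \ref{thm:compare} gives
\begin{equation}\label{eq:sandwich}
\tmix^{\East}(n-1,\eps)\ \le\ \tmix(I,\eps)\ \le\
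\tmix^{\East}\bigl(n-1,\,2^{-k-1}\eps\bigr).
\end{equation}
By Theorem \ref{thm:GLM}, both ends equal $n/v_*+O_{k,\eps}(\sqrt n)$.
\end{proof}

\begin{remark}
The extension to $\bbF_q$ mentioned in \cite{GM}, in which the coins in
\eqref{eq:update} are uniform on $\bbF_q$, has the same proof. Lemma
\ref{lem:span} is unchanged. In Lemma \ref{lem:comb}, the indicators of
$\{R_{h-z}\cdot b\ne0\}$ form an East process in which a legal ring writes $1$
with probability $p=1-1/q$. The factor $\frac12$ in \eqref{eq:lastspin} becomes
$p$. Hence Theorem \ref{thm:compare} holds for this East process with the
constant $(q^k-1)/p$. Theorem \ref{thm:GLM} is proved in \cite{GLM} for every
density, so Theorem \ref{thm:cutoff} follows with the corresponding velocity.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:growing}}

By \eqref{eq:key}, we only need a tail bound for $\tau_{n-1}$. Like the appendix
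of \cite{GM}, we apply a Doob martingale to the front of the East process. We
use exponential moments in place of truncation, which gives a Gaussian tail.

Consider the East process on $\bbZ$, started from a configuration $\eta$ that has
a rightmost $1$. Let $X_t$ be the position of the rightmost $1$ at time $t$. It
moves by steps $\pm1$ at total rate at most one. We quote two facts from
\cite[Theorem 1 and Corollary 3.2]{GLM}, both for initial states with $X_0=0$.
\begin{enumerate}
\item[(a)] $\bbE_\eta X_t/t\to v_*$ as $t\to\infty$. In particular $v_*\le1$.
\item[(b)] There are $\alpha,\gamma>0$ with the following property. If
$f:\mathbb R\to[0,\infty)$ and $e^{-|x|}f(x)^2$ is integrable, then for some
number $c_f$ and all integers $j\geq1$,
\[
\sup_\eta\bigl|\bbE_\eta f(X_j-X_{j-1})-c_f\bigr|=O(e^{-\gamma j^\alpha}).
\]
\end{enumerate}
Apply (b) to $f(x)=x^+$ and $f(x)=x^-$, subtract, and sum over $j$. By (a) the
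difference of the two numbers $c_f$ is $v_*$. Using translation invariance, we
obtain a constant $B$ such that
\begin{equation}\label{eq:mean}
|\bbE_\eta X_m-X_0-v_*m|\le B
\qquad\text{for all $\eta$ with a rightmost $1$ and all integers }m\ge0 .
\end{equation}

\begin{lemma}\label{lem:front}
There is a constant $K\ge1$ such that, if $X_0=0$, $m$ is an integer and
$0<a\le m$, then
\[
\bbP(X_m\le v_*m-B-a)\le e^{-a^2/(4Km)} .
\]
\end{lemma}

\begin{proof}
Let $\cF_j$ be the history up to time $j$, and set $N_j=\bbE[X_m\mid\cF_j]$ and
$D_j=N_j-N_{j-1}$ for $j\le m$. The Markov property and \eqref{eq:mean} give
$|N_j-X_j-v_*(m-j)|\le B$, whence
\[
|D_j|\le|X_j-X_{j-1}|+2B+1 .
\]
Given $\cF_{j-1}$, the variable $|X_j-X_{j-1}|$ is stochastically dominated by a
Poisson variable of mean one. So $\bbE[D_j^2e^{|D_j|}\mid\cF_{j-1}]\le K$ for a
universal $K\ge1$. The inequality $e^y\le1+y+y^2e^{|y|}$ now gives
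$\bbE[e^{-\theta D_j}\mid\cF_{j-1}]\le e^{K\theta^2}$ for $0\le\theta\le1$.
Since $N_m=X_m$ and $N_0\ge v_*m-B$, the probability in the statement is at most
\[
\bbP(N_m-N_0\le-a)\le e^{-\theta a+K\theta^2m}.
\]
Take $\theta=a/(2Km)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
Start the process on $\bbZ$ from a single $1$ at the origin. That spin never
changes, and the restriction to $[n-1]$ is the process $\zeta$ of Lemma
\ref{lem:east}. Before time $\tau_{n-1}$, all spins at sites $z\ge n-1$ vanish.
Hence \eqref{eq:key} gives $d_I(m)\le2^k\,\bbP(X_m<n-1)$. Set
\[
c=\frac{B+2}{v_*},\qquad a=8Kc\,\bigl(\sqrt{nu}+u\bigr),\qquad
m=\Bigl\lceil\frac{n+B+a}{v_*}\Bigr\rceil .
\]
Then $a\le m\le c(n+a)$ and $v_*m-B-a\ge n$. Averaging the inequalities
$a^2\ge8Kc\,nu$ and $a^2\ge8Kc\,au$ gives $a^2\ge4Kc(n+a)u\ge4Kmu$. By Lemma
\ref{lem:front},
\[
d_I(m)\le2^ke^{-u}\le\eps .
\]
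Therefore $\tmix(I,\eps)\le m\le n/v_*+C(\sqrt{nu}+u)$ for a universal $C$. If
$k=o(n)$ and $\eps$ is fixed, this bound is $(1+o(1))n/v_*$. The matching lower
bound comes from \eqref{eq:sandwich} and Theorem \ref{thm:GLM}.
\end{proof}

\end{document}
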